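\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent{\sc #1}}

\begin{document}

\title[Degree of curves through finitely many points]{On the optimal degree of Nash and polynomial curves\\ through finitely many points}
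\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando's curve selection lemma through finitely many points provides a Nash path that visits given points at given times and travels between them inside given Nash manifolds. The path can be chosen close to a given semialgebraic path that is analytic at those times. We replace the hypotheses on the latter path by a necessary and sufficient condition, and we determine the optimal order of the degree of the resulting curves.

For arbitrary semialgebraic regions, $r$ constraints that can be met by an analytic path can be met by a Nash path of degree $O(r)$. The constant depends only on the ambient dimension and on the complexity of each region. For the approximation of a semialgebraic path, the degree is independent of the error.

For open regions of $\R^n$ we use polynomial paths. A Lipschitz path that can be approximated at all is approximated within $\veps$ in degree $O(\lambda/\veps)$, where $\lambda=1$ for convex regions, $\lambda=\log(1/\veps)$ if $n=2$, and $\lambda=\log(1/\veps)\log\log(1/\veps)$ if $n\geq3$. Each of the three orders is attained by a polygonal path with two edges.
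\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The curve selection lemma reaches one adherent point of a semialgebraic set by an analytic arc. In \cite{f} Fernando studies paths that visit several points at given times and cross given regions in between. We call such data a \emph{schedule}. It consists of control times $0=t_0<\cdots<t_r=1$, control points $x_0,\ldots,x_r\in\R^n$ and semialgebraic sets $S_1,\ldots,S_r\subset\R^n$. A continuous path $\alpha:[0,1]\to\R^n$ \emph{follows} the schedule if
$$
\alpha(t_k)=x_k\quad(0\leq k\leq r),\qquad\alpha((t_{k-1},t_k))\subset S_k\quad(1\leq k\leq r).
$$

\begin{prob}[Approximation]\label{p1}
Which continuous paths are uniform limits of Nash paths that follow a given schedule?
\end{prob}

\begin{prob}[Degree]\label{p2}
What degree do Nash or polynomial paths need in order to follow a schedule and stay within distance $\veps$ of a given path?
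\end{prob}

\subsection{Setting}
A path on a compact interval is \emph{analytic} if it extends analytically past the endpoints, and \emph{Nash} if it is also semialgebraic. The \emph{degree} of a Nash path is the degree of the Zariski closure of its graph in $\C^{1+n}$. For a non-constant polynomial path this is the usual degree. A semialgebraic set has \emph{complexity} $\leq D$ if it is a boolean combination of sign conditions on at most $D$ polynomials of degree $\leq D$. The complexity of a map is that of its graph.

A path $\beta$ is \emph{admissible} for a schedule if it is a uniform limit of analytic paths that follow it. A \emph{bridge} between sets $A^-$ and $A^+$ with \emph{base point} $x$ is an analytic germ $\xi:(\R,0)\to(\R^n,x)$ such that $\xi(u)\in A^\pm$ for small $\pm u>0$. For semialgebraic sets it may be taken Nash (Lemma \ref{germ}). We write $B(x,\veps)$ for open balls, $\|\alpha-\beta\|$ for the uniform distance, and $\omega(\beta,h):=\max\{\|\beta(t)-\beta(s)\|:|t-s|\leq h\}$. If $Y$ is a real algebraic set, $\Reg(Y)$ is the set of its points at which its complexification is non-singular.

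\subsection{State of the art}
Let the $S_k$ be connected open subsets of the regular locus of a pure dimensional semialgebraic set, with consecutive ones joined by bridges based at the control points. Up to notation, \cite[Main Thm.1.8]{f} states that some Nash path follows the schedule. It also states that a path $\beta$ following the schedule is a limit of such Nash paths, provided that $\beta$ is semialgebraic and is analytic at the control times. No degree bound is given. For open subsets of $\R^n$ the paths may be taken polynomial \cite[Lem.3.1]{fu}. For interiors of convex polyhedra, \cite[Main Thm.1.9]{f} approximates the polygonal path through the control points. The degree is estimated in \cite[\S4.4]{f} through auxiliary constants whose dependence on the error and on the control data is left undetermined.

Carbone and Fernando \cite{cf} have since proved absolute and relative Nash approximation theorems for maps into Nash manifolds with corners, again without degrees. The approximation of analytic solutions of Nash equations by Nash solutions on compact manifolds is due to Coste, Ruiz and Shiota \cite{crs1}, who also obtained uniform complexity bounds for several constructions with Nash functions \cite{crs2}. Basu and Roy \cite{br} bound the degree in the one-point curve selection lemma. For plain interpolation in one fixed set connected by analytic paths, the proof of \cite[Cor.1.4]{f} yields a degree linear in $r$, but gives no control of the route between the control points.

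\subsection{Main results}

\subsubsection{General case}
Our first result allows arbitrary semialgebraic constraints, which may even depend on time.

\begin{mthm}[Nash curves of linear degree]\label{linear}
For all $n,D\geq1$ there is a constant $C=C(n,D)$ with the following property. Let $0=t_0<\cdots<t_r=1$ and let $Z\subset[0,1]\times\R^n$ be such that each $Z\cap([t_{k-1},t_k]\times\R^n)$ is semialgebraic of complexity $\leq D$. If $Z$ contains the graph of an analytic path $[0,1]\to\R^n$, then it contains the graph of a Nash path $[0,1]\to\R^n$ of degree $\leq Cr$.
\end{mthm}

The order is optimal: a Nash function with $\alpha(t_k)=(-1)^k$ has at least $r$ zeros, so its degree is at least $r$.

\begin{cor}\label{cor}
Consider a schedule whose sets have complexity $\leq D$. If an analytic path follows it, so does a Nash path of degree $\leq C(n,D)r$. Moreover, let $\beta$ be admissible, let $\veps>0$, and assume that either
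\begin{itemize}
\item[(i)] $\beta$ is a concatenation of $N$ semialgebraic paths of complexity $\leq D$, or
\item[(ii)] $\omega(\beta,1/N)<\veps/2$.
\end{itemize}
Then a Nash path $\alpha$ of degree $\leq C(n,D)(r+N)$ follows the schedule and satisfies $\|\alpha-\beta\|<\veps$.
\end{cor}
\begin{proof}
Let $Z$ be the union of the points $(t_k,x_k)$ and the sets $(t_{k-1},t_k)\times S_k$. In case (i) intersect it with $\{\|x-\beta(t)\|<\veps\}$, and in case (ii) with $\{\|x-\beta(\lfloor Nt\rfloor/N)\|<\veps/2\}$. Apply Main Theorem \ref{linear} to a partition into at most $r+N$ intervals.
\end{proof}

In case (i) the bound does not involve $\veps$. The next result solves Problem \ref{p1} for all continuous paths that follow a schedule of the type considered in \cite{f}.

\begin{mthm}[Approximation criterion]\label{crit}
Let $Y\subset\R^n$ be an algebraic set and let $\beta$ be a continuous path that follows a schedule whose sets are open in $\Reg(Y)$. For $0<k<r$ and a ball $B$ centered at $x_k$, let $V_k^-(B)$ and $V_k^+(B)$ be the connected components of $S_k\cap B$ and $S_{k+1}\cap B$ that contain $\beta(t)$ just before and just after $t_k$. The following are equivalent:
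\begin{itemize}
\item[(i)] $\beta$ is a uniform limit of Nash paths that follow the schedule.
\item[(ii)] $\beta$ is admissible.
\item[(iii)] For all such $k$ and $B$ there is a bridge between $V_k^-(B)$ and $V_k^+(B)$ with base point $x_k$.
\end{itemize}
\end{mthm}

\begin{remark}\label{r1}
Condition (iii) holds if $\beta$ is analytic at the control times. Under the hypotheses of \cite[Main Thm.1.8]{f}, such a $\beta$ is obtained by joining the given bridges continuously. Thus both parts of that theorem follow, now with the degrees of Corollary \ref{cor}.

Condition (iii) can fail even when all $S_k$ equal one connected open set. Suppose that its germ at the origin consists of the horns $\{x>0,\ 0<y<x^2\}$ and $\{y>0,\ 0<x<y^2\}$. A bridge between them would satisfy $\operatorname{ord}y\geq2\operatorname{ord}x\geq4\operatorname{ord}y$, which is impossible.
\end{remark}

\subsubsection{Open semialgebraic sets}
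For polynomial paths the answer to Problem \ref{p2} depends on the dimension. Given a finite family $\Ff$ of bounded open semialgebraic subsets of $\R^n$, put
$$
\lambda(\veps):=\begin{cases}
1&\text{if the members of $\Ff$ are convex or $n=1$,}\\
\log(1/\veps)&\text{otherwise, if $n=2$,}\\
\log(1/\veps)\log\log(1/\veps)&\text{otherwise, if $n\geq3$.}
\end{cases}
$$

\begin{mthm}[Polynomial curves]\label{poly}
There is a constant $C=C(\Ff)$ with the following property. Let $\beta$ be admissible for a schedule whose sets belong to $\Ff$. Let $0<\veps\leq1/16$ and $0<h\leq\min_k(t_k-t_{k-1})$ satisfy $\omega(\beta,h)\leq\veps$. Then some polynomial path $\alpha$ follows the schedule and satisfies
$$
\|\alpha-\beta\|\leq C\veps,\qquad\deg\alpha\leq C\,\frac{\lambda(\veps)}{h}.
$$
\end{mthm}

The constant is independent of $\beta$, of $r$, and of the control points, which may lie on the boundaries of the sets. For an $L$-Lipschitz path, error $\veps$ is reached in degree
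$$
O\Big(\lambda(\veps)\max\Big\{\frac L\veps,\ \frac1{\min_k(t_k-t_{k-1})}\Big\}\Big).
$$
None of the three factors $\lambda$ can be improved.

\begin{mthm}[Sharpness]\label{sharp}
In each of the three cases, and in each dimension allowed in that case, there are a schedule with $r=2$ and bounded connected open sets, an admissible polygonal path $\beta$ with two edges, and $c>0$, such that the following holds for small $\veps$. Every polynomial path $\alpha$ that follows the schedule and satisfies $\|\alpha-\beta\|\leq\veps$ has degree at least $c\lambda(\veps)/\veps$.
\end{mthm}

\begin{remark}[PL case]
Let the $S_k$ be open and convex, with $x_{k-1},x_k\in\cl(S_k)$ and with bridges at the inner control points. By Remark \ref{r1} some Nash path $\xi$ follows the schedule. If $\beta$ is the polygonal path through the control points and $0<\mu<1$, then $(1-\mu)\beta+\mu\xi$ follows the schedule and satisfies (iii). Hence $\beta$ is admissible. After intersecting the sets with a large cube, we obtain \cite[Main Thm.1.9]{f} with the optimal degree $O(1/\veps)$.
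\end{remark}

All bounds concern orders of growth. The constants $C$ come in part from compactness arguments, and we do not compute them.

\subsection{Structure of the article}
Section \ref{s2} collects tools from semialgebraic geometry and approximation theory. Main Theorems \ref{linear} and \ref{crit} are proved in Section \ref{s3}, Main Theorem \ref{poly} in Section \ref{s4}, and Main Theorem \ref{sharp} in Section \ref{s5}. A parameterization lemma is deferred to Appendix \ref{A}. As in \cite{f,fu}, we keep the approximating paths inside the prescribed sets by matching finitely many derivatives at the control times.

\section{Basic tools and preliminary results}\label{s2}

\subsection{Bounded complexity}
In Sections \ref{s2} and \ref{s3}, a degree, a complexity or a cardinality is \emph{bounded} if it has a bound depending only on the dimensions and on the parameters $D,m$ of the statement at hand. We use freely the following consequences of cylindrical decomposition and semialgebraic triviality \cite{bpr,bcr}. The sets of complexity $\leq D$ form a semialgebraic family. First order constructions of bounded length, connected components and cylindrical decompositions preserve bounded complexity. Two points of a connected set of bounded complexity are joined in it by a path of bounded complexity.

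A Nash path has bounded complexity if and only if it has bounded degree. A non-zero Nash function $g$ of one variable and of bounded degree has zeros of bounded order. Indeed, if $P(t,g)=0$ with $P$ irreducible, then $g$ divides the non-zero polynomial $P(t,0)$.

\begin{lem}\label{degree}
Let $\Theta:E\to\R^{1+n}$ be a semialgebraic map of complexity $\leq D$, where $E\subset\R^k$. Let $\rho:I\to E$ be a map on an interval whose components are rational functions of degree $\leq\nu$, with $\nu\geq1$. Then $\Theta\circ\rho$ maps some open subinterval into an algebraic curve of degree $\leq C\nu$, with $C$ bounded.
\end{lem}
\begin{proof}
For each $z\in E$, one of the polynomials that describe the graph of the component $\Theta_i$ vanishes at $(z,\Theta_i(z))$ but not on all of $\{z\}\times\R$. So on a subinterval each $y_i:=\Theta_i\circ\rho$ is Nash and satisfies a non-zero equation $P_i(s,y_i)=0$, of bounded degree in $y_i$ and of degree $O(\nu)$ in $s$. The field $K:=\C(s,y_0,\ldots,y_n)$ has bounded degree over $\C(s)$. On its Riemann surface a non-constant $y_i$ has
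$$
[K:\C(s,y_i)]\,[\C(s,y_i):\C(y_i)]=O(\nu)
$$
poles. Hence every non-constant affine function of $y_0,\ldots,y_n$ has $O(\nu)$ zeros.
\end{proof}

\subsection{Nash germs of bounded degree}
We use the Ax--Kochen--Ershov theorem \cite[\S4.6]{pd}: \emph{an extension of henselian valued fields of residue characteristic zero is elementary if the induced extensions of residue fields and of value groups are elementary.}

\begin{lem}\label{germ}
Let $f_1,\ldots,f_D\in\R[t,x]$ have degree $\leq D$ and let $\xi:(\R,\tau)\to\R^n$ be an analytic germ. There is a Nash germ $\xi^*$ of bounded degree such that $\xi^*(\tau)=\xi(\tau)$ and each $f_i(t,\xi^*(t))$ has the sign of $f_i(t,\xi(t))$ for $t$ near $\tau$.
\end{lem}
\begin{proof}
Assume $\tau=0$ and $\xi(0)=0$. A non-zero element of $\R((t))$ is a square times one of $\pm1,\pm t$, and for a convergent series this factor determines the signs on both sides of $0$. So, for suitable $\epsilon_i\in\{0,\pm1,\pm t\}$, the germ $\xi$ gives a solution of
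\begin{equation}\label{sys}
f_i(t,x)=\epsilon_iy_i^2,\quad y_i\neq0\quad(1\leq i\leq D),\qquad\operatorname{ord}x_l>0\quad(1\leq l\leq n).
\end{equation}
Algebraic power series are Nash germs \cite[\S8.1]{bcr}. It thus suffices to find a solution in which each $x_l$ satisfies a non-zero equation $P_l(t,x_l)=0$ of bounded degree.

Suppose that for each $j$ some solvable system \eqref{sys} has no such solution with degrees $\leq j$. Let $R$ and $L$ be the ultrapowers of $\R$ and $\R((t))$ along a non-principal ultrafilter on the indices $j$. The systems define a system \eqref{sys} with coefficients in $R[t]$ that is solvable in $L$. The henselian field $L$ contains the henselization $K$ of $R(t)$ for the $t$-adic valuation. Both have residue field $R$, and their value groups are $\mathbb Z$ and its ultrapower. Hence $K\subset L$ is elementary and the system has a solution in $K$. Its coordinates satisfy non-zero equations $P_l(t,x_l)=0$ over $R$, of degree $\leq e$ for some integer $e$. By \L o\'s's theorem, infinitely many of the original systems have a solution with degrees $\leq e$, a contradiction.
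\end{proof}

\subsection{Polynomial approximation and interpolation at a given scale}
Fix $m\geq1$. For $0<h\leq1$ put $|g|_h:=\max_{0\leq i\leq m}h^i\max_{[0,1]}\|g^{(i)}\|$. The constants below depend only on $m$ and $n$.

\begin{lem}\label{jackson}
Let $\gamma:[-2,2]\to\R^n$ be smooth, let $g(\theta):=\gamma(2\cos\theta)$, and let $\nu,q\geq1$ be integers. There is a polynomial map $P$ of degree $\leq2\nu$ with
\begin{equation}\label{j1}
|\gamma-P|_h\leq C\nu^{-q}\max_{0\leq i\leq m}h^i\|g^{(i+q)}\|.
\end{equation}
In particular, if $\|\gamma^{(i)}\|\leq Mh^{-i}$ for $1\leq i\leq m+1$, one can achieve $|\gamma-P|_h\leq CM/(\nu h)$.
\end{lem}
\begin{proof}
We may assume $n=1$. The de la Vall\'ee Poussin operator $V_\nu$ has norm $\leq3$, commutes with differentiation and fixes trigonometric polynomials of degree $\leq\nu$. By Favard's theorem \cite[Ch.7]{dl}, a $2\pi$-periodic function $\phi$ lies within $\frac\pi2\nu^{-q}\|\phi^{(q)}\|$ of such a polynomial. Thus $\|(g-V_\nu g)^{(i)}\|\leq2\pi\nu^{-q}\|g^{(i+q)}\|$. As $V_\nu g$ is even and of degree $<2\nu$, it equals $P(2\cos\theta)$. The map $2\cos:[\pi/3,\pi/2]\to[0,1]$ is a diffeomorphism, so \eqref{j1} follows from the chain rule. For the last assertion take $q=1$.
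\end{proof}

\begin{lem}\label{hermite}
Let the points of $T\subset[0,1]$ be at mutual distances $\geq h/2$, and let $\|v_{\tau i}\|\leq Mh^{-i}$ for $\tau\in T$ and $0\leq i<m$. There is a polynomial map $H$ of degree $\leq C/h$ with $H^{(i)}(\tau)=v_{\tau i}$ and $|H|_h\leq CM$.
\end{lem}
\begin{proof}
Bump functions give a smooth interpolant whose derivatives of order $i\leq m+1$ are at most $CMh^{-i}$. By Lemma \ref{jackson}, with $\nu h$ a large constant, there is $H_1$ of degree $\leq2\nu$ with $|H_1|_h\leq CM$ such that the residual data $v_{\tau i}-H_1^{(i)}(\tau)$ satisfy the hypothesis with $M/2$. Repeat with the same $\nu$ and sum the resulting series.
\end{proof}

\section{Drawing Nash paths of linear degree}\label{s3}

For a non-empty finite set $T\subset[0,1]$ write $\delta_T(t):=\dist(t,T)$.

\subsection{Smoothing polygonal paths}
Rational B\'ezier curves degenerate to their control polygons, as shown by Craciun, Garc\'\i a-Puente and Sottile \cite{cgs}. We need a version of this fact that respects time and jets.

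\begin{lem}\label{bezier}
Let $\ell$ be a continuous piecewise affine path with at most $N$ pieces, defined on a compact interval whose interior contains $[0,1]$. Let $T\subset[0,1]$ have at most $N$ points, none of them a breakpoint. For all $m\geq1$ and $\eta>0$ there is a Nash path $\tilde\ell$ on $[0,1]$ with $\|\tilde\ell(t)-\ell(t)\|\leq\eta\delta_T(t)^m$, whose graph is parameterized by rational functions of degree $\leq3mN$.
\end{lem}
\begin{proof}
Add two breakpoints around each point of $T$, so that the pieces containing these points are pairwise disjoint. Let $\tau_0<\cdots<\tau_M$ be the breakpoints and endpoints, where $M\leq3N$. For $0<q<1$ and $s>0$ put
$$
w_j(s):=\frac{q^{j(j-1)/2}s^j}{\sum_{i=0}^Mq^{i(i-1)/2}s^i},\qquad\theta(s):=\sum_{j=0}^Mw_j(s)\tau_j.
$$
As $s\theta'(s)=\sum_{i<j}w_iw_j(j-i)(\tau_j-\tau_i)>0$, the map $\theta:(0,\infty)\to(\tau_0,\tau_M)$ is a Nash diffeomorphism. If $\phi$ is continuous and piecewise affine with these breakpoints, define a Nash map $A_q\phi$ by $A_q\phi(\theta(s)):=\sum_jw_j(s)\phi(\tau_j)$.

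Let $q\to0$. At most one of the ratios $w_{j+1}/w_j=q^js$ lies in $(q^{1/2},q^{-1/2})$. So two consecutive weights have sum $1-O(q^{1/2})$, uniformly in $s$, and therefore $A_q\phi\to\phi$ uniformly. In the variable $v=q^js$, the weights $w_j$ and $w_{j+1}$ tend to $1/(1+v)$ and $v/(1+v)$ and the others tend to $0$, with all derivatives on compact subsets of $(0,\infty)$. Hence $A_q\phi\to\phi$ with all derivatives on compact subsets of $(\tau_j,\tau_{j+1})$.

For $\tau\in T$ take such a function $\phi_\tau$ equal to $1$ near $\tau$ and to $0$ near the other points of $T$. Set
$$
\tilde\ell:=A_q\ell+\sum_{\tau\in T}\sum_{i<m}c_{\tau i}(t-\tau)^iA_q\phi_\tau.
$$
The linear map sending $(c_{\tau i})$ to the Taylor coefficients of order $<m$ of the double sum at $T$ tends to the identity. So we can choose $c_{\tau i}\to0$ such that $\tilde\ell-\ell$ vanishes to order at least $m$ at $T$. This difference tends to $0$ uniformly, and with all derivatives near $T$. Taylor's formula gives the estimate for small $q$. In the variable $s$, both $t$ and $\tilde\ell$ are rational of degree $\leq mM$.
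\end{proof}

\subsection{Smoothing piecewise semialgebraic paths inside a variety}
Adding up functions taken from $N$ different algebraic arcs may multiply their degrees. We avoid this by obtaining all the arcs from one polygonal path under a fixed Nash map.

\begin{prop}\label{smooth}
Let $X\subset\C^{1+n}$ be an irreducible algebraic set of codimension $c$. Let $F=(F_1,\ldots,F_c)$ be polynomials in $\R[t,x]$ of degree $\leq D$ that vanish on $X$, and put $J:=\partial F/\partial x$ and $\Delta:=\det(JJ^{\mathsf T})$ (with $\Delta=1$ if $c=0$). Let $\gamma:[0,1]\to\R^n$ be a continuous path with graph in $X$, which is a concatenation of at most $N$ semialgebraic paths of complexity $\leq D$. Let $T\supset\{0,1\}$ be a subset of $[0,1]$ with at most $N$ points. Assume that $\gamma$ is Nash near $T$ and that $\Delta(t,\gamma(t))\neq0$ for $t\notin T$.

Then for all $m\geq1$ and $\eta>0$ there is a Nash path $\alpha$ with graph in $X$, of degree $\leq C(n,D,m)N$, such that $\|\alpha(t)-\gamma(t)\|\leq\eta\delta_T(t)^m$ on $[0,1]$.
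\end{prop}
\begin{proof}
There are a bounded integer $e$ and $\kappa>0$ with $|\Delta(t,\gamma(t))|\geq\kappa\delta_T(t)^e$. Put $m':=m+2e$. It suffices to obtain the estimate with $O(\eta)$ in place of $\eta$ as $\eta\to0$, where the implied constant may depend on $\gamma$ and $F$.

\step{Step 1. A universal Nash map.}
Consider the semialgebraic family of all paths of complexity $\leq D$, as a map of the parameters and of $t$. Take a cylindrical decomposition, with $t$ as last coordinate, into Nash cells on which this map is Nash. Each cell of the parameter space is Nash diffeomorphic to a Euclidean space. Adding dummy variables, we get Nash maps $\Phi_1,\ldots,\Phi_s:\R^k\times(0,1)\to\R^n$ with the following property. The domain of any path of complexity $\leq D$ splits, up to finitely many points, into a bounded number of intervals $(a,b)$ on which the path has the form $\Phi_i(p,(t-a)/(b-a))$. We include in the list the family of all polynomial paths of degree $\leq m'$. The Nash map
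$$
\Psi(y,\mu,z):=y+\sum_{i=1}^s\mu_i\Phi_i(z)
$$
is defined on the convex open set $W:=\R^n\times\R^s\times(\R^k\times(0,1))$ and depends only on $n,D,m$.

\step{Step 2. Approximation in $\R^n$.}
On a small closed interval centered at each point of $T$, replace $\gamma$ by its Taylor polynomial of degree $m'$. The error on $[0,1]$ is then at most $\frac\eta2\delta_T^{m'}$. Cover the rest of $[0,1]$, except for arbitrarily short gaps, by $O(N)$ further closed intervals, all pairwise disjoint. By Step 1 we can do this so that on each interval our path is $\Phi_i(z(t))$ for some $i$ and some affine map $z$. There we define $\ell(t):=(0,e_i,z(t))$, where $e_i$ is the $i$th basis vector.

In a gap we must pass from a point $(0,e_i,z)$ to a point $(0,e_j,z')$. We use the three segments
$$
(0,e_i,z)\longrightarrow(\Phi_i(z),0,z)\longrightarrow(\Phi_j(z'),0,z')\longrightarrow(0,e_j,z').
$$
Their image under $\Psi$ is the segment from $\Phi_i(z)$ to $\Phi_j(z')$. If the gaps are short, $\ell$ is a polygonal path in $W$ with $O(N)$ pieces such that $\|\Psi\circ\ell-\gamma\|\leq\eta\delta_T^{m'}$ pointwise on $[0,1]$. The map $\Psi$ is Lipschitz near the image of $\ell$. So Lemma \ref{bezier} gives $\tilde\ell$, with a rational graph of degree $O(N)$, such that $a:=\Psi\circ\tilde\ell$ satisfies
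$$
\|a(t)-\gamma(t)\|\leq2\eta\delta_T(t)^{m'}.
$$

\step{Step 3. Return to $X$.}
We use the substitution from Tougeron's implicit function theorem \cite{t}. Put $G:=J^{\mathsf T}\operatorname{adj}(JJ^{\mathsf T})$, so that $JG=\Delta I$. Then
$$
F(t,x+\Delta Gw)=F(t,x)+\Delta^2\,(w+Q(t,x,w)),
$$
where $\Delta$ and $G$ are evaluated at $(t,x)$ and $Q$ is polynomial, of order $\geq2$ in $w\in\R^c$. For small $\eta$ we have $|\Delta(t,a)|\geq\frac\kappa2\delta_T^e$ and $F(t,a)=O(\eta\delta_T^{m'})$. Hence $g:=-F(t,a)/\Delta(t,a)^2$ is $O(\eta\delta_T^m)$. In particular it has no poles, so it is Nash on $[0,1]$.

By the implicit function theorem, for small $\eta$ the equation $w+Q(t,a(t),w)=g(t)$ has a unique solution $w(t)$ of least norm. This solution is Nash and $\|w(t)\|\leq2\|g(t)\|$. The Nash path $\alpha:=a+\Delta(t,a)G(t,a)w$ satisfies $F(t,\alpha)=0$ and $\alpha-\gamma=O(\eta\delta_T^m)$.

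Fix $t^*\notin T$. Near $(t^*,\gamma(t^*))$ the set $\{F=0\}$ is a complex manifold of dimension $\dim X$, so it coincides there with $X$. For small $\eta$ an arc of the graph of $\alpha$ thus lies in $X$, and by analyticity the whole graph does.

Finally, for $t\notin T$ the point $(t,\alpha(t))$ is the image of $(t,\tilde\ell(t))$ under a semialgebraic map of bounded complexity. By Lemma \ref{degree} an arc of the graph of $\alpha$, and hence all of it, lies on a curve of degree $\leq C(n,D,m)N$.
\end{proof}

\subsection{Proof of Main Theorem \ref{linear}}
Let $\beta$ be an analytic path whose graph $\Gamma$ lies in $Z$.

\step{Step 1. Choice of the variety.}
We claim: \emph{there is an irreducible algebraic set $X\subset\C^{1+n}$ of bounded degree that contains $\Gamma$, such that every polynomial of degree $\leq\max\{D,\deg X\}$ vanishing on $\Gamma$ vanishes on $X$.}

Start with $X=\C^{1+n}$. If a polynomial $f$ violates the condition, replace $X$ by an irreducible component of $X\cap\{f=0\}$ that contains $\Gamma$. Such a component exists by the identity principle. The dimension drops and, by B\'ezout's inequality, the degree remains bounded. The process stops after at most $n$ steps.

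Order the coordinates so that $t,x_1,\ldots,x_d$ is a transcendence basis of $\C(X)$. For $i>d$, the projection of $X$ to the coordinates $(t,x_1,\ldots,x_d,x_i)$ is dense in a hypersurface with an irreducible equation $F_i$ of degree $\leq\deg X$. The conjugate of $F_i$ vanishes on $\Gamma$, hence on $X$, so we may take $F_i$ real. The polynomial $\partial F_i/\partial x_i$ does not vanish identically on $X$, hence it does not vanish identically on $\Gamma$. So the polynomial $\Delta$ associated with $F=(F_{d+1},\ldots,F_n)$ has finitely many zeros on $\Gamma$. Recall also that $X$ is defined by polynomials of degree $\leq\deg X$, so $X\cap\R^{1+n}$ has bounded complexity.

\step{Step 2. A path with $O(r)$ pieces.}
Take a cylindrical decomposition of each slab $(t_{k-1},t_k)\times\R^n$, with $t$ as first coordinate. Choose it compatible with $X$, with the sign of $\Delta$, and with the signs of the polynomials that describe $Z$ over that interval. In total there are $O(r)$ cells, of bounded complexity. For each cell $A$, the set $\{t:(t,\beta(t))\in A\}$ is a finite union of points and intervals, because $\beta$ is analytic.

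Put $\tau_0:=0$. Given $\tau_j<1$, let $A_j$ be the cell that contains $(t,\beta(t))$ just after $\tau_j$. Let $\tau_{j+1}$ be the right endpoint of the last non-degenerate interval over which $\Gamma$ lies in $A_j$. The cells $A_j$ are pairwise different, so we reach $\tau_M=1$ with $M=O(r)$. Put $T:=\{\tau_0,\ldots,\tau_M\}$. Each $A_j$ lies in $Z\cap X\cap\{\Delta\neq0\}$.

By Lemma \ref{germ} there is a Nash germ at $\tau_j$ of bounded degree, with value $\beta(\tau_j)$, whose graph lies in $A_{j-1}$ on the left and in $A_j$ on the right. At $0$ and $1$ only one side is relevant. The cell $A_j$ is homeomorphic to the product of an interval and an open cube, by a semialgebraic map of bounded complexity that preserves $t$. A segment in this product joins the germ at $\tau_j$ to the germ at $\tau_{j+1}$. We obtain a path $\gamma$ with $O(r)$ pieces of bounded complexity. It is Nash near $T$, agrees with $\beta$ on $T$, and its graph over $(\tau_j,\tau_{j+1})$ lies in $A_j$.

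\step{Conclusion.}
Let $f$ be one of the polynomials that describe $Z$ in the slab of $A_j$. If $f$ vanishes on $A_j$, it vanishes on $\Gamma$, hence on $X$. Otherwise $|f(t,\gamma(t))|\geq\kappa\delta_T(t)^m$ on $[\tau_j,\tau_{j+1}]$ for some $\kappa>0$ and a bounded $m$. Apply Proposition \ref{smooth} with this $m$ and a small $\eta$. The resulting Nash path $\alpha$ has degree $O(r)$ and agrees with $\beta$ on $T$. In both cases $f(t,\alpha(t))$ has the sign of $f(t,\gamma(t))$ on $(\tau_j,\tau_{j+1})$. So the graph of $\alpha$ lies in $Z$.\qed

\subsection{Proof of Main Theorem \ref{crit}}
Clearly (i) implies (ii).

(ii) $\Longrightarrow$ (iii). Choose a small $\delta>0$ with $\beta([t_k-\delta,t_k+\delta])\subset B$. Let $\alpha$ be an analytic path close to $\beta$ that follows the schedule. Then $\alpha([t_k-\delta,t_k))$ is a connected subset of $S_k\cap B$. It meets $V_k^-(B)$, because this set is open in $Y$ and contains $\beta(t_k-\delta)$. Hence it lies in $V_k^-(B)$. The same argument applies on the right, so the germ of $\alpha$ at $t_k$ is the required bridge.

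(iii) $\Longrightarrow$ (i). Fix $\veps>0$. Put $B_k:=B(x_k,\veps)$ and choose a small $\delta$ such that $\beta(t)\in B_k$ for $|t-t_k|\leq\delta$. We build a concatenation $\gamma$ of finitely many Nash paths. Near $t_k$ it is a Nash bridge between $V_k^-(B_k)$ and $V_k^+(B_k)$. For $k=0,r$ it is instead an arc given by the Nash curve selection lemma in the one relevant component. Using segments in Nash charts, join the ends of this arc to $\beta(t_k\pm\delta)$ inside the connected manifolds $V_k^\pm(B_k)$. In the same way, approximate $\beta$ inside $S_k$ on $[t_{k-1}+\delta,t_k-\delta]$. Then $\gamma$ follows the schedule, $\|\gamma-\beta\|\leq2\veps$, and consecutive Nash pieces meet at points of $\Reg(Y)$.

Each piece lies in an irreducible component of the complexification of $Y$, and only one component passes through a junction. So all pieces lie in the same component $Y_0$, say of codimension $c$. Take $c$ generic real linear combinations $F_1,\ldots,F_c$ of generators of the ideal of $Y$. Their differentials are independent at all junctions. Hence $\Delta\circ\gamma$ has finitely many zeros, none at a junction. Let $T$ consist of these zeros and the control times. By \L ojasiewicz's inequality there are $\kappa>0$ and $m$ with $\dist(\gamma(t),Y\setminus S_k)\geq\kappa\delta_T(t)^m$ on $[t_{k-1},t_k]$. Proposition \ref{smooth}, with $X=\C\times Y_0$ and $\eta<\min\{\kappa,\veps\}$, gives a Nash path that follows the schedule within $3\veps$ of $\beta$.\qed

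\section{Polynomial paths inside open semialgebraic sets}\label{s4}

In this section the positive constants $C,c$ may change from line to line and depend only on $\Ff$. We write $d_U(x):=\dist(x,\R^n\setminus U)$.

\subsection{Uniform bridges}
The next lemma is a two-sided analogue of the uniform polynomial cusps of Paw\l ucki and Ple\'sniak \cite{pp}.

\begin{lem}\label{bridge}
There is an integer $m=m(\Ff)\geq1$ with the following property. Let $\xi$ be a bridge between $U^-,U^+\in\Ff$ with base point $x$, and let $0<\veps\leq1/2$. Let $V^\pm$ be the component of $U^\pm\cap B(x,\veps)$ that contains the corresponding branch of $\xi$. Then there is a polynomial path $b$ of degree $\leq m$ with $b(0)=x$ and
$$
b(u)\in V^\pm,\qquad d_{U^\pm}(b(u))\geq(\veps|u|)^m\qquad\text{for }0<\pm u\leq1.
$$
\end{lem}
\begin{proof}
Let $f\neq0$ be a polynomial that vanishes on the boundaries of the members of $\Ff$. By Hironaka's theorem \cite{h} there is a finite composition $\pi:M\to\R^n$ of blow-ups, with non-singular centers over $\{f=0\}$, such that $f\circ\pi$ has normal crossings. Cover the compact set $\pi^{-1}(\bigcup_{U\in\Ff}\cl(U))$ by the cubes $[-1,1]^n$ of finitely many analytic charts. We take each chart defined near $[-2,2]^n$, with $f\circ\pi$ equal there to a monomial times a unit.

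Each branch of $\xi$ lies in a basic open subset of $V^\pm$. Adding $u^qv$, with $q$ large and $v$ generic, preserves this and makes $f\circ\xi\not\equiv0$. Then $\xi$ lifts to an analytic germ in $M$, centered at a point $y\in[-1,1]^n$ of some chart. If the $i$th coordinate occurs in the monomial, let $\sigma_i^\pm$ be its signs on the two branches of the lift. Otherwise put $\sigma_i^\pm:=1$. Let $e_i:=2$ if $\sigma_i^+=\sigma_i^-$ and $e_i:=1$ if not; in the latter case $y_i=0$. Define
$$
b_0(u):=\pi\big(y+\kappa\veps(\sigma_1^+u^{e_1},\ldots,\sigma_n^+u^{e_n})\big),
$$
where $\kappa=\kappa(\Ff)\in(0,1)$ is such that $\pi$ maps $y+[-\kappa\veps,\kappa\veps]^n$ into $B(x,\veps/2)$.

The part of this cube where the coordinates in the monomial have signs $\sigma_i^\pm$ is convex. Its image misses $\{f=0\}$ and meets $V^\pm$, so it lies in $V^\pm$. Thus $b_0(u)\in V^\pm$ for $0<\pm u\leq1$. Those coordinates have absolute value $\geq\kappa\veps u^2$ along our curve. As $|f|\leq Cd_U$ on $U$, we get $d_{U^\pm}(b_0(u))\geq(\veps|u|)^{m_0}$ for some $m_0=m_0(\Ff)\geq1$.

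The Taylor polynomial $b_1$ of $b_0$ of degree $m_0$ satisfies $\|b_1(u)-b_0(u)\|\leq C_1|u|^{m_0+1}$, with $C_1=C_1(\Ff)\geq1$. This is at most $\frac12(\veps|u|)^{m_0}$ for $|u|\leq\veps^{m_0}/(2C_1)$. So $b(u):=b_1(\veps^{m_0}u/(2C_1))$ works for a suitable $m$.
\end{proof}

\subsection{Short paths far from the boundary}
If $n=2$, a \emph{$D$-path} is a concatenation of at most $D$ polynomial paths of degree $\leq D$. If $n\geq3$, it is a continuous semialgebraic path of complexity $\leq D$.

\begin{lem}\label{thick}
Let $n\geq2$. There are $D,K,C$, depending only on $\Ff$, with the following property. Let $U\in\Ff$ and $\veps=2^{-j}$ with $j\geq1$. Suppose that $y,z$ lie in the same component of $U\cap B(y,5\veps)$ and that $d_U(y),d_U(z)\geq\veps^m$. Then $y$ and $z$ are joined by a $D$-path in $B(y,C\veps)\cap\{d_U\geq\veps^K\}$.
\end{lem}
\begin{proof}
\step{Step 1.} We claim: \emph{for suitable $D,C$ and all $\varrho>0$, two points $y,z$ of a component $V$ of $U\cap B(y,\varrho)$ are joined by a $D$-path in $U\cap B(y,C\varrho)$.} For $n\geq3$ this holds because $V$ has bounded complexity.

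Let $n=2$. By the decomposition into $L$-regular cells \cite{kp}, the set $U$ is, up to a set of dimension $\leq1$, a finite union of cells of the form
$$
E=\{a<x_1<b,\ \phi(x_1)<x_2<\psi(x_1)\}.
$$
Here $\phi<\psi$ are Lipschitz semialgebraic functions on $(a,b)$, and the orthogonal coordinates depend on the cell. Truncate the Puiseux expansions of $(\phi+\psi)/2$ at $a$ and $b$ at a high order, and use a piecewise affine function away from the ends. This gives a Lipschitz function $\sigma$ with $\phi<\sigma<\psi$, whose graph is a finite concatenation of polynomial paths. Let $L\geq1$ be a Lipschitz constant for the three functions.

Take $p,p'\in E$ at distance $\delta$. If $\psi(p_1)-\phi(p_1)\leq4L\delta$, go vertically from $p$ to the graph of $\sigma$, then along this graph, and then vertically to $p'$. Otherwise move $p$ vertically by at most $2L\delta$ to a point at vertical distance $\geq2L\delta$ from the graphs of $\phi$ and $\psi$; then go horizontally, and then vertically to $p'$. Both routes stay in $E$ and have diameter $\leq C\delta$.

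The relatively closed sets $V\cap\cl(E)$ cover the connected set $V$. So $y$ and $z$ are linked by a chain of them without repetitions, in which consecutive members meet. Each point of $V\cap\cl(E)$ is joined to $V\cap E$ by a segment in $V$. The claim follows.

\step{Step 2.} Fix any $\veps\in(0,1/2]$. The set of pairs $(y,z)$ that satisfy the hypotheses has compact closure. Each pair in this closure lies in one component of $U\cap B(y,6\veps)$, so Step 1 applies to it. After adding two short segments, the path obtained serves all nearby pairs, with a common positive lower bound for $d_U$. Enlarge $D$ and $C$ to allow for these segments.

Let $\rho(\veps)$ be the supremum of those $\rho\leq1$ for which all our pairs are joined by $D$-paths in $B(y,C\veps)\cap\{d_U\geq\rho\}$. By compactness $\rho(\veps)>0$. The function $\rho$ is semialgebraic, so there is $K$ with $\rho(2^{-j})>2^{-Kj}$ for all $j\geq1$.
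\end{proof}

For $n\geq3$ we also need the following lemma, which is proved in Appendix \ref{A}.

\begin{lem}\label{charts}
Let $\sigma$ be a continuous semialgebraic path of complexity $\leq D$ in $B(0,R)\subset\R^n$ and let $\Lambda\geq3$. There is $C=C(n,D,R)$ such that the ends of $\sigma$ are joined, within distance $Ce^{-\Lambda}$ of its image, by a concatenation of at most $C$ paths $G:[u,v]\to\R^n$ of the following kind: $v-u\leq C\log\Lambda$, and $G$ extends holomorphically to $\{\zeta\in\C:\dist(\zeta,[u,v])<1\}$ with $\|G\|\leq C$.
\end{lem}

\subsection{Proof of Main Theorem \ref{poly}}

\step{Step 0. Preparation.}
We may assume that $\veps$ is a power of $2$. Take an analytic path $\xi$ that follows the schedule with $\|\xi-\beta\|\leq\veps$. Add control times, with control points given by $\xi$, so that $h/2\leq t_k-t_{k-1}\leq h$ for all $k$. Each $\xi([t_{k-1},t_k])$ has diameter $\leq3\veps$. It suffices to find $\alpha$, of the stated degree, that follows the new schedule and satisfies $\|\alpha(t)-x_k\|\leq C\veps$ on $[t_{k-1},t_k]$.

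The germs of $\xi$ are bridges at $x_1,\ldots,x_{r-1}$. At $x_0$ and $x_r$ we use the bridges $\xi(u^2)$ and $\xi(1-u^2)$. Let $m$ be as in Lemma \ref{bridge} and put $\delta(t):=h^{-1}\min_k|t-t_k|$. If $n=1$, we replace each $S_k$ by the component that contains $\xi((t_{k-1},t_k))$, which reduces the problem to the convex case.

\step{Step 1. Convex sets.}
Apply Lemma \ref{bridge} with radius $1/2$ to get paths $b_k$ based at $x_k$, and put
$$
\gamma_k(t):=(1-\veps)x_k+\veps\,b_k((t-t_k)/h).
$$
The function $d_{S_k}$ is concave on $\cl(S_k)$. So on $[t_{k-1},t_k]$ it is at least $2^{-m}\veps\delta(t)^m$ at $\gamma_{k-1}(t)$, at $\gamma_k(t)$, and at their convex combinations.

Glue the $\gamma_k$ by a smooth partition of unity at scale $h$. We get a path $\gamma$ that equals $\gamma_k$ near $t_k$ and is such a convex combination on $[t_{k-1},t_k]$. Extend it in the same way so that it equals $x_0$ for $t\leq-h$ and $x_r$ for $t\geq1+h$. As $\|x_k-x_{k-1}\|\leq3\veps$, we have $\|\gamma^{(i)}\|\leq C\veps h^{-i}$ for $1\leq i\leq m+1$.

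Lemma \ref{jackson} gives $P$ of degree $\leq2\nu$ with $|\gamma-P|_h\leq C\veps/(\nu h)$. Use Lemma \ref{hermite} to interpolate the derivatives of order $<m$ of $\gamma-P$ at the control times by $H$. Then $\alpha:=P+H$ satisfies $\|\alpha(t)-\gamma(t)\|\leq C\veps\delta(t)^m/(\nu h)$. Taking $\nu h$ to be a large constant finishes this case.

\step{Step 2. A chain of pieces.}
From now on $n\geq2$. Put $\Lambda:=A\log(1/\veps)$, where $A\geq2$ will be chosen large at the end; the other constants do not depend on $A$. Apply Lemma \ref{bridge} with radius $\veps$ to get paths $b_k$. Through $\xi$, the points $y=b_{k-1}(1)$ and $z=b_k(-1)$ lie in one component of $S_k\cap B(y,5\veps)$. Join them by Lemma \ref{thick}, where we may take $K\geq m$. If $n\geq3$, replace the joining path using Lemma \ref{charts}. For large $A$ we still have $d_{S_k}\geq\veps^K/2$ along it.

List the $b_k$ and the pieces of the joining paths in their natural order as $G_j:[u_j,v_j]\to\R^n$, so that $G_j(v_j)=G_{j+1}(u_{j+1})$. If $n=2$, they are polynomials on $[-1,1]$ with degree and coefficients at most $C$. If $n\geq3$, they have the properties in Lemma \ref{charts}. At most $C$ pieces lie between $b_{k-1}$ and $b_k$. We can therefore assign to the pieces successive closed intervals $J_j$, with lengths and mutual distances $\geq c_1h$, such that $b_k$ receives $[t_k-h/8,t_k+h/8]$. Let $\phi_j:\R\to[u_j,v_j]$ be the continuous function that increases affinely from $u_j$ to $v_j$ on $J_j$ and is constant on both sides.

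\step{Step 3. Holomorphic gluing.}
With a small constant $c_2\leq c_1/16$, define a width $w$ and a kernel $\chi$ by
\begin{align*}
w&:=c_2h,&\chi(\zeta)&:=\sqrt{\Lambda/\pi}\,w^{-1}\exp(-\Lambda\zeta^2/w^2)&&\text{if }n=2,\\
w&:=c_2h/\log\Lambda,&\chi(\zeta)&:=c_0\,w^{-1}\exp(-\cosh(\zeta/w))&&\text{if }n\geq3,
\end{align*}
where $c_0$ makes $\int_\R\chi=1$. For $|\im\zeta|\leq w$ put $\rho_j(\zeta):=\int_\R\chi(\zeta-s)\phi_j(s)\,ds$. This function is holomorphic and maps $\R$ into $[u_j,v_j]$. On this strip $\int\chi(\zeta-s)\,ds=1$.

If $n=2$, then $\int|\chi(\zeta-s)|\,ds\leq e^\Lambda$, so $|\rho_j|\leq e^\Lambda$. If $n\geq3$, the inequality $\re\cosh(a+ib)\geq e^{|a|}/4$ for $|b|\leq1$ bounds the same integral by an absolute constant. Then $|\rho_j'|\leq C\log\Lambda/h$, and for small $c_2$ the values of $\rho_j$ stay within $1/2$ of $[u_j,v_j]$. In both cases
$$
\gamma:=G_1(u_1)+\sum_j\big(G_j\circ\rho_j-G_j(u_j)\big)
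$$
is holomorphic on the strip.

For $t\in\R$ let $j=j(t)$ be the index of an interval $J_j$ nearest to $t$. Let $|\zeta-t|\leq w$ and $i\neq j$. Then $\phi_i$ equals $\phi_i(t)$ within distance $l:=c_1h|i-j|/4$ of $\re\zeta$. The tails of the kernels give
$$
|\rho_i(\zeta)-\phi_i(t)|\leq\begin{cases}2\exp(\Lambda-\Lambda l^2/w^2)&\text{if }n=2,\\ C\log\Lambda\,\exp(-e^{l/w}/4)&\text{if }n\geq3.\end{cases}
$$
We have $l/w\geq4|i-j|$ in the first case and $l/w\geq4|i-j|\log\Lambda$ in the second. So both bounds are at most $Ce^{-\Lambda|i-j|}$. Now $\phi_i(t)=v_i$ for $i<j$ and $\phi_i(t)=u_i$ for $i>j$. Summing over $i$ and telescoping, we get
\begin{equation}\label{local}
\|\gamma(\zeta)-G_j(\rho_j(\zeta))\|\leq Ce^{-\Lambda}\qquad(|\zeta-t|\leq w,\ j=j(t)).
\end{equation}
In particular $\|\gamma\|\leq e^{C_2\Lambda}$ on the strip, for some $C_2=C_2(\Ff)$.

If $G_j=b_k$, then $\rho_j$ is increasing and odd about $t_k$, and on $J_j$ we have $\rho_j'\geq\frac8h\int_0^w\chi\geq c/h$. Hence $|\rho_j(t)|\geq c\delta(t)$ on $[0,1]$. Together with Lemma \ref{bridge} and Step 2, this shows that for $t\in[t_{k-1},t_k]$ and $j=j(t)$,
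\begin{equation}\label{margin}
d_{S_k}(G_j(\rho_j(t)))\geq c\,\veps^K\delta(t)^m,\qquad\|G_j(\rho_j(t))-x_k\|\leq C\veps.
\end{equation}

\step{Step 4. Passage to a polynomial.}
The function $g(\theta)=\gamma(2\cos\theta)$ is bounded by $e^{C_2\Lambda}$ for $|\im\theta|\leq w/3$. By Cauchy's estimates, $\|g^{(i+q)}\|\leq Ce^{C_2\Lambda}w^{-i}(6q/w)^q$ on $\R$ for $i\leq m$. Apply \eqref{j1} with $q:=\lceil(C_2+1)\Lambda\rceil$ and $\nu:=\lceil6eq/w\rceil$. We get $P$ of degree $\leq C\Lambda/w$ with
$$
|\gamma-P|_h\leq C(h/w)^me^{-\Lambda}\leq Ce^{-\Lambda/2}.
$$
By \eqref{local} and Cauchy's estimates, also $h^i\|(G_j\circ\rho_j-P)^{(i)}(t)\|\leq Ce^{-\Lambda/2}$ for $t\in[0,1]$, $j=j(t)$ and $i\leq m$. Let $H$ interpolate these derivatives, for $i<m$, at the control times (Lemma \ref{hermite}), and put $\alpha:=P+H$. Then $\alpha(t_k)=x_k$ and
$$
\|\alpha(t)-G_j(\rho_j(t))\|\leq Ce^{-\Lambda/2}\delta(t)^m\qquad(t\in[0,1],\ j=j(t)).
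$$
For $\delta(t)\leq1/8$ this follows from Taylor's formula, and otherwise from the uniform bound. As $e^{-\Lambda/2}=\veps^{A/2}$, comparison with \eqref{margin} shows that $\alpha$ follows the schedule and has the required accuracy once $A=A(\Ff)$ is large. Its degree is at most $C\Lambda/w$, which is $O(\lambda(\veps)/h)$.\qed

\section{Lower bounds for the degree}\label{s5}

We now prove Main Theorem \ref{sharp}. We translate time so that the control times are $-\frac12,0,\frac12$. The control points are the values of $\beta$ at these times. Put $\D_R:=\{|\zeta|<R\}$.

\subsection{Propagation of smallness}
A polynomial $p$ of degree $\leq\nu$ satisfies
\begin{equation}\label{growth}
|p(\zeta)|\leq e^{3\nu|\im\zeta|}\max_{[-1/2,1/2]}|p|\qquad(|\zeta|\leq1/4).
\end{equation}
This is Bernstein's growth estimate for the trigonometric polynomial $p(\frac12\cos\theta)$, since $\arccos(2\zeta)$ is $3$-Lipschitz on that disc. We also use the following form of the two-constants theorem.

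\begin{lem}\label{two}
For each $R\geq4$ there is $\theta_R\in(0,1)$ with the following property. If $u\leq0$ is subharmonic on $\D_{R+1}$ and $u\leq-T<0$ on a set $E\subset[-3,3]$ of length $\geq1/10$, then $u\leq-\theta_RT$ on $\cl(\D_R)$.
\end{lem}
\begin{proof}
Replace $E$ by a compact subset of length $\geq1/20$. The Green potential $p$ in $\D_{R+1}$ of length measure on $E$ is continuous, harmonic off $E$, and zero on the boundary circle. It satisfies $p\leq C_R$ everywhere and $p\geq c_R>0$ on $\cl(\D_R)$. The maximum principle gives $u\leq-Tp/C_R$.
\end{proof}

We write $\theta:=\theta_4$.

\subsection{Convex sets and planar sets}
In the convex case take $S_1=S_2=(0,1)\times(-1,1)^{n-1}$ and $\beta(t)=(|t|,0,\ldots,0)$. This path is admissible by Main Theorem \ref{crit}. Polynomials of degree $\nu$ stay at distance $\geq c/\nu$ from $|t|$ by Bernstein's theorem \cite{b}, which gives the bound.

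For $n=2$ fix an integer $N\geq3/\theta$ and take
$$
S_1:=\{-1<x<0,\ |y|<|x|^N\},\qquad S_2:=(0,1)\times(-1,1),\qquad\beta(t):=(t,\max\{t,0\}).
$$
The bridge $(u,0)$ shows that $\beta$ is admissible. Let $\alpha=(x,y)$ have degree $\nu$ and follow the schedule within $\veps$ of $\beta$. By \eqref{growth}, the function $\log|y(2\veps\zeta)|-30\nu\veps$ is non-positive on $\D_5$. It is at most $N\log(3\veps)$ on $[-1,0]$, whereas $y(2\veps)\geq\veps$. Lemma \ref{two} gives $\log\veps-30\nu\veps\leq3\log(3\veps)$. Hence $30\nu\veps\geq\log(1/\veps)$ for small $\veps$.

\subsection{An isoperimetric inequality}
The iterated logarithm comes from a curve of genus $\geq2$. Let $F:=x^4+y^4-z^4$ and let $Q:=\{F=0\}\subset\C\mathbb P^2$, which has genus $3$. We need an inequality of Ahlfors type \cite{a} for maps that are only close to $Q$; see \cite{s} for such inequalities in compact hyperbolic manifolds. The proof uses the standard straightening of simplices. Lengths and areas in $\C\mathbb P^2$ refer to the Fubini--Study metric.

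\begin{lem}\label{iso}
There are a compact neighborhood $\mathcal N$ of $Q$, not containing $[0:1:0]$, and $C_0>0$ with the following property. If $\Omega\subset\C$ is a compact domain with smooth boundary and $f:\Omega\to\mathcal N$ is holomorphic near $\Omega$, then $\operatorname{area}(f)\leq C_0\operatorname{length}(f|_{\partial\Omega})$.
\end{lem}
\begin{proof}
Let $p$ be the retraction of a tubular neighborhood of $Q$, and take $\mathcal N$ inside this neighborhood. Let $\mu$ be the hyperbolic area form of $Q$. On the neighborhood, the Fubini--Study form differs from a multiple of $p^*\mu$ by an exact form. By Stokes' theorem it suffices to prove $|\int_\Omega g^*\mu|\leq CL$ for each smooth $g:\Omega\to Q$, where $L$ is the hyperbolic length of $g|_{\partial\Omega}$.

On the hyperbolic plane $\mu$ has a primitive of norm $1$, so a loop of length $l$ encloses signed area at most $l$ in absolute value. Cap off with discs the boundary circles on which $g$ is null-homotopic. This changes the integral by at most $L$. The number $b$ of remaining circles is at most $CL$, because essential loops in $Q$ have length bounded below. If $b=0$, the map lifts to the hyperbolic plane and the integral vanishes.

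Otherwise triangulate the resulting sphere with $b$ holes using at most $Cb$ triangles. For an oriented edge $e$, let $a(e)$ be the signed area enclosed by a lift of $g(e)$ and its geodesic chord. It does not depend on the lift, and $|a(e)|\leq2\operatorname{length}g(e)$. The integral over a triangle is the signed area of a geodesic triangle, at most $\pi$ in absolute value, plus the terms $a(e)$ of its edges. Interior edges cancel, so the total is at most $\pi Cb+2L$ in absolute value.
\end{proof}

\subsection{Dimension at least three}
It suffices to treat $n=3$, since we can multiply the sets by a cube. For a large integer $N$, fixed below, consider
$$
\{0<z<1,\quad|x|<2z,\quad|y|<2z,\quad|xF(x,y,z)|<z^{N+5}\}.
$$
This set contains the part $0<z<1$ of the cone over the connected plane curve $\{X(X^4+Y^4-1)=0\}\cap(-2,2)^2$. Let $S_1=S_2$ be the component that contains this cone, and put
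$$
\beta(t):=(\max\{t,0\},\,0,\,|t|).
$$
Both edges lie on the cone, whose intersection with each ball centered at $0$ is connected. The bridge $(0,0,u^2)$ and Main Theorem \ref{crit} show that $\beta$ is admissible.

Let $\alpha=(x,y,z)$ be a polynomial path of degree $\leq\nu$ that follows the schedule within $\veps$ of $\beta$. We prove that there are $c,\nu_0>0$ such that
\begin{equation}\label{goal}
\nu\veps\geq c\log\nu\,\log\log\nu\qquad\text{if }\nu\geq\nu_0.
\end{equation}
This gives the theorem: with $\nu=\max\{\deg\alpha,\nu_0\}$ and $\veps$ small, it forces $\nu=\deg\alpha\geq1/\veps$. To prove \eqref{goal} we may assume $\veps\leq\nu^{-1/2}$. Write $X:=x/z$ and abbreviate $F\circ\alpha$ by $F$. The function $X$ is extremely small on the first edge and close to $1$ on the second. We show that it can leave the value $0$ only slowly.

\step{Step 1. Local scales.}
For $|t|\leq11\nu^{-1/2}$ define $w(t)>0$ by
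$$
\max_{|s-t|\leq w(t)}|z(s)|=e^{-\nu w(t)}.
$$
As $|z(s)-|s||\leq\nu^{-1/2}$, for large $\nu$ we have $w(t)\leq2\nu^{-1/2}$. The maximum is then at most $14\nu^{-1/2}$, so $\nu w(t)\geq\frac13\log\nu$. Comparing nested intervals shows that $w$ is $1$-Lipschitz.

Put $s_0:=-10\veps$ and $s_{j+1}:=s_j+w(s_j)/2$, and stop at the first $s_J\geq10\veps$. Then
\begin{equation}\label{steps}
J\leq1+120\,\nu\veps/\log\nu.
\end{equation}
Let $w_j:=w(s_j)$ and $\Lambda_j:=\nu w_j$. When $j$ is fixed, we write $\Lambda=\Lambda_j$ and use the variable $\zeta$ given by $t=s_j+w_j\zeta$. In this variable $\max_{[-1,1]}|z|=e^{-\Lambda}$. By \eqref{growth}, for each fixed $R\geq1$ and large $\nu$,
\begin{equation}\label{upper}
|x|,|y|,|z|\leq e^{4R\Lambda}\quad\text{on }\D_R.
\end{equation}

Put $B:=21/\theta$ and
$$
E_j:=\{t\in\R:|t-s_j|\leq w_j,\ |z(t)|\geq e^{-B\Lambda_j}\},\qquad T_j:=-\log\max_{E_j}|X/3|.
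$$
Lemma \ref{two}, applied to $\log|z|-20\Lambda$, shows that $E_j$ has length at least $1.9w_j$. As $|X|\leq2$ on $E_j$, we have $T_j>0$. The set $E_J$ contains a time $t\geq10\veps$, where $X\geq1/2$. Hence $T_J\leq\log6$.

\step{Step 2. A dichotomy.}
On $[-1,1]$ we have $|xF|\leq e^{-N\Lambda}$. So at least one of the following holds on a subset of length $\geq1$:
$$
\text{(a)}\ \ |x|\leq e^{-N\Lambda/2},\qquad\qquad\text{(b)}\ \ |F|\leq e^{-N\Lambda/2}.
$$
For $j=0$ we are in case (a). Indeed, for $t\leq-10\veps$ we have $|x|,|y|\leq z/9$, so $|F|\geq z^4/2$ and $|x|\leq2z^{N+1}$.

In case (a), Lemma \ref{two} gives $\log|X|\leq(20+B-\theta N/2)\Lambda$ on $E_j$. Hence $T_j\geq\Lambda_j$ if $N$ is large. In case (b), Lemma \ref{two} and \eqref{upper} give, for each fixed $R\geq4$,
\begin{equation}\label{Fsmall}
|F|\leq\exp\big((17(R+1)-\theta_RN/2)\Lambda\big)\quad\text{on }\cl(\D_R).
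\end{equation}
In the next two steps we assume (b) and $j\geq1$.

\step{Step 3. Boundedness of $X$ away from the zeros of $z$.}
Put $K:=2(B+20)/\theta$. Let $\Omega$ be the union of the components of $\{\zeta\in\D_5:|z|>e^{-K\Lambda}\}$ that meet $\R$. We claim: \emph{if $N$ is a large absolute constant and $\nu$ is large, then $|X|<3$ on $\Omega$.}

Fix a smooth $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $R>5$ and $K'>K$ consider the smooth function
$$
\Phi(\zeta):=\psi\Big(\frac{\log(R/|\zeta|)}{\log(R/5)}\Big)\,\psi\Big(\frac{\log|z(\zeta)|+K'\Lambda}{(K'-K)\Lambda}\Big).
$$
It equals $1$ on $\Omega$ and is supported in $\{|\zeta|\leq R,\ |z|\geq e^{-K'\Lambda}\}$. By \eqref{upper} and Jensen's formula, centered at a point of $[-1,1]$ where $|z|=e^{-\Lambda}$, the function $z$ takes each value of modulus $\leq e^{-K\Lambda}$ at most $C_R\Lambda$ times in $\D_R$. So the integral of $|z'/z|^2$ over $\D_R\cap\{e^{-K'\Lambda}\leq|z|\leq e^{-K\Lambda}\}$ is at most $2\pi C_R(K'-K)\Lambda^2$. Therefore
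$$
\int_\C|\nabla\Phi|^2\leq\frac{C}{\log(R/5)}+\frac{C\,C_R}{K'-K}.
$$
Let $\eta>0$ be a small absolute constant. Choose first $R$ and then $K'$ so that this bound is at most $\eta$. Then choose $N$ so large that \eqref{Fsmall} gives $|F|\leq e^{-\Lambda}|z|^4$ on the support of $\Phi$. For large $\nu$, the map $f:=[x:y:z]$ sends this support into $\mathcal N$.

Let $A(\tau)$ be the area of $f$ on $\{\Phi>\tau\}$ and $L(\tau)$ its length on $\{\Phi=\tau\}$. Lemma \ref{iso} gives $A(\tau)\leq C_0L(\tau)$ for the regular values $\tau\in(0,1)$. Let $|df|$ be the conformal factor of $f$. By the coarea formula and the Cauchy--Schwarz inequality,
$$
\mathcal L:=\int_0^12\tau L(\tau)\,d\tau=2\int\Phi|\nabla\Phi||df|\leq2\sqrt\eta\,\Big(\int_0^12\tau A(\tau)\,d\tau\Big)^{1/2}\leq2\sqrt{\eta C_0\mathcal L}.
$$
So there is a regular value $\tau$ with $L(\tau)\leq4C_0\eta$ and $A(\tau)\leq4C_0^2\eta$.

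Suppose that the claim fails. As $|X|\leq2$ at the real points of $\Omega$, the function $|X|$ takes every value $\varrho\in(2,3)$ on some component $\Omega'$ of $\{\Phi>\tau\}$. The set $X(\Omega')$ is open and its boundary lies in $X(\partial\Omega')$. Hence the circle of radius $\varrho$ about $0$ either lies in $X(\Omega')$ or meets $X(\partial\Omega')$. The projection $[x:y:z]\mapsto[x:z]$ has bounded differential on $\mathcal N$. So the radii of the first kind have measure $\leq CA(\tau)$, and those of the second kind have measure $\leq CL(\tau)$. For small $\eta$ they cannot fill $(2,3)$. This proves the claim.

\step{Step 4. Propagation from $E_{j-1}$ to $E_j$.}
Put $T:=T_{j-1}$ and define
$$
u:=\max\Big\{\log|X/3|+\frac{T}{K\Lambda}(\log|z|-20\Lambda),\ -T\Big\}\ \text{ on }\Omega,\qquad u:=-T\ \text{ on }\D_5\setminus\Omega.
$$
By Step 3 and \eqref{upper}, $u\leq0$. At the points of $\D_5\cap\partial\Omega$ we have $|z|=e^{-K\Lambda}$, so $u=-T$ near them. Thus $u$ is subharmonic on $\D_5$.

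As $w_{j-1}/2\leq w_j\leq3w_{j-1}/2$, in the variable $\zeta$ the set $E_{j-1}$ is a subset of $[-3,3]$ of length $\geq1$. On it $u=-T$. Lemma \ref{two} gives $u\leq-\theta T$ on $[-1,1]$. On $E_j\subset\Omega$ this yields
$$
\log|X/3|\leq-\theta T+(B+20)T/K=-\theta T/2.
$$
So $T_j\geq\theta T_{j-1}/2$.

\step{Conclusion.}
We have shown that $T_0\geq\Lambda_0$ and $T_j\geq\min\{\Lambda_j,\theta T_{j-1}/2\}$ for $j\geq1$. Hence
$$
\log6\geq T_J\geq\tfrac13(\theta/2)^J\log\nu,
$$
and $J\geq c\log\log\nu$ for large $\nu$. Together with \eqref{steps} this proves \eqref{goal}, and with it Main Theorem \ref{sharp}.\qed

\appendix
\section{Holomorphic parameterization of semialgebraic paths}\label{A}

The factor $\log\Lambda$ in Lemma \ref{charts} is a hyperbolic length. Binyamini and Novikov \cite[\S1.2]{bn} point out the same iterated logarithm for holomorphic charts of degenerating hyperbolas, and explain how to cover algebraic curves by discs and annuli. We give a direct argument for the form needed here.

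\begin{proof}[Proof of Lemma \ref{charts}]
Cut $\sigma$ into a bounded number of pieces such that, on the interior of each non-constant piece, $\sigma$ is Nash and one fixed coordinate has a non-zero derivative of largest absolute value. Reparameterize each piece by an affine function of that coordinate. We may thus assume that $\sigma:[0,1]\to B(0,R)$ is $C$-Lipschitz, and Nash of bounded degree on $(0,1)$.

For each non-constant component take an irreducible equation $P(t,y)=0$. Let $A\subset\C$ consist of $0$, $1$ and the zeros of the discriminants and leading coefficients of these $P$ with respect to $y$, together with the zeros of $P(t,2R)P(t,3R)$. Add to $A$ the conjugates and the real parts of its elements. Then $A$ has at most $C$ points. The components of $\sigma$ continue analytically along every path in $\Omega:=\C\setminus A$ and never take the values $2R$ and $3R$.

Let $I\subset(0,1)$ be a component of $\R\setminus A$. Conjugation is an isometry of the hyperbolic metric of $\Omega$, so $I$ is a complete geodesic. Hence there is a universal covering $p:\{|\im\zeta|<2\}\to\Omega$ that maps $\R$ onto $I$, with hyperbolic speed equal to an absolute constant. The map $G:=\sigma\circ p$ extends holomorphically to this strip. Its components omit $2R$ and $3R$ and are bounded by $R$ on $\R$. By Schottky's theorem, $\|G\|\leq C$ for $|\im\zeta|\leq1$.

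Let $I'$ be the set of points of $I$ at distance $\geq e^{-\Lambda}$ from both ends. Over $I\setminus I'$ we replace $\sigma$ by segments, which stay within $Ce^{-\Lambda}$ of its image. It remains to show that $I'$ has hyperbolic length $\leq C\log\Lambda$.

Let $t\in I'$. Since $A$ contains the real parts of its elements, some endpoint $a$ of $I$ is a point of $A$ nearest to $t$. Put
$$
v:=\log|t-a|\in[-\Lambda,0],\qquad\mu:=\min_{b\in A\setminus\{a\}}\big|v-\log|b-a|\big|.
$$
The maps $\zeta\mapsto t+|t-a|\zeta$ and $\zeta\mapsto a+(t-a)e^{\mu\zeta}$ send the unit disc into $\Omega$. By the Schwarz--Pick lemma, the hyperbolic density at $t$ is at most $4/(|t-a|(1+\mu))$. So each half of $I'$ has length at most
$$
\sum_{b\in A\setminus\{a\}}\int_{-\Lambda}^0\frac{4\,dv}{1+\big|v-\log|b-a|\big|}\leq C\log\Lambda.\qedhere
$$
\end{proof}

\begin{thebibliography}{CRS2}

\bibitem[A]{a} L.V. Ahlfors: Zur Theorie der \"Uberlagerungsfl\"achen. \emph{Acta Math.} \textbf{65} (1935), 157--194.

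\bibitem[BPR]{bpr} S. Basu, R. Pollack, M.-F. Roy: \emph{Algorithms in real algebraic geometry}. 2nd ed., Springer (2006).

\bibitem[BR]{br} S. Basu, M.-F. Roy: Quantitative curve selection lemma. arXiv:1803.00505.

\bibitem[B]{b} S. Bernstein: Sur la meilleure approximation de $|x|$ par des polynomes de degr\'es donn\'es. \emph{Acta Math.} \textbf{37} (1914), 1--57.

\bibitem[BN]{bn} G. Binyamini, D. Novikov: Complex cellular structures. \emph{Ann. of Math.} \textbf{190} (2019), 145--248.

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real algebraic geometry}. Springer (1998).

\bibitem[CF]{cf} A. Carbone, J.F. Fernando: Nash approximation of differentiable semialgebraic maps. arXiv:2601.13164.

\bibitem[CRS1]{crs1} M. Coste, J.M. Ruiz, M. Shiota: Approximation in compact Nash manifolds. \emph{Amer. J. Math.} \textbf{117} (1995), 905--927.

\bibitem[CRS2]{crs2} M. Coste, J.M. Ruiz, M. Shiota: Uniform bounds on complexity and transfer of global properties of Nash functions. \emph{J. Reine Angew. Math.} \textbf{536} (2001), 209--235.

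\bibitem[CGS]{cgs} G. Craciun, L.D. Garc\'\i a-Puente, F. Sottile: Some geometrical aspects of control points for toric patches. arXiv:0812.1275.

\bibitem[DL]{dl} R.A. DeVore, G.G. Lorentz: \emph{Constructive approximation}. Springer (1993).

\bibitem[F]{f} J.F. Fernando: On a Nash curve selection lemma through finitely many points. \emph{Rev. Mat. Iberoam.} \textbf{41} (2025), no. 4, 1201--1252. arXiv:2504.03348.

\bibitem[FU]{fu} J.F. Fernando, C. Ueno: On polynomial images of a closed ball. arXiv:2401.12579.

\bibitem[H]{h} H. Hironaka: Resolution of singularities of an algebraic variety over a field of characteristic zero I, II. \emph{Ann. of Math.} \textbf{79} (1964), 109--326.

\bibitem[KP]{kp} K. Kurdyka, A. Parusi\'nski: Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture. \emph{Adv. Stud. Pure Math.} \textbf{43} (2006), 137--177.

\bibitem[PP]{pp} W. Paw\l ucki, W. Ple\'sniak: Markov's inequality and $C^\infty$ functions on sets with polynomial cusps. \emph{Math. Ann.} \textbf{275} (1986), 467--480.

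\bibitem[PD]{pd} A. Prestel, C.N. Delzell: \emph{Mathematical logic and model theory}. Springer (2011).

\bibitem[S]{s} B. Saleur: In\'egalit\'e d'Ahlfors en dimension sup\'erieure. arXiv:0812.2056.

\bibitem[T]{t} J.-C. Tougeron: \emph{Id\'eaux de fonctions diff\'erentiables}. Springer (1972).

\end{thebibliography}

\end{document}
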